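# Extending merger remnant constraints on interacting ultralight vector bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational wave searches targeting merger remnant black holes can exclude ultralight vector bosons without assuming a black hole age or population. So far, their null results have been carried over only to interactions too weak to change the frequency drift by more than a few percent. We remove this restriction. We prove a closed-form lower bound on the detection probability of the hidden Markov model search in Gaussian noise, valid for any dissipation law with a bounded decay rate. For a GW170814-like remnant, a free-field signal-to-noise ratio of 96 suffices to reach 100 times the previous critical kinetic mixing. A value of 51 suffices to lower the dark Higgs coupling limit by a factor of 120, down to the string formation threshold. We also calculate the dark radiation emitted by the cloud. Its power scales as the sixteenth power of the gravitational coupling, rather than the sixth as previously assumed, and we obtain the coefficient and its first correction exactly.

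## I. Introduction

Ultralight vector bosons appear in many extensions of the Standard Model. A vector of mass $m_V$ can extract angular momentum from a black hole (BH) of mass $M$ and form a cloud, which then decays by emitting nearly monochromatic gravitational waves (GWs) [3, 4]. The process is controlled by $\alpha=Mm_V$. (We set $G=c=\hbar=1$.)

Several observations now constrain such particles [5]. Spin measurements cover a wide mass range, given a minimum BH age [6]. All-sky searches reach kinetic mixings up to $4\times10^{-7}$, given a Galactic BH population [7]. Follow-ups of merger remnants need neither assumption. They use the hidden Markov model (HMM) search of Ref. [2] and the inference framework of Jones et al. [1]. Recent searches [8, 9] disfavor $m_V\in[2.80,3.95]\times10^{-13}$ eV at above 90% confidence.

Jones et al. [1] also mapped null results onto two interacting models: a dark photon with kinetic mixing $\varepsilon$ [10], and a dark Higgs-Abelian sector [11, 12]. They required the signal to remain trackable, from its first segment, by the configuration chosen for a free field. This allows an electromagnetic luminosity of $10^{-3}$ times the GW luminosity, and a Higgs correction to the drift of order one percent. They noted that shorter segments should extend the Higgs reach, but did not quantify the cost. For the dark radiation they used the scaling $\propto\alpha^6$ attributed to Ref. [11], with a numerically estimated coefficient. To our knowledge, neither the mapping nor this flux has been improved since.

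In this paper, we replace the trackability requirement by a proved bound on the detection probability. We also derive the dark radiation flux, which is needed once the Higgs coupling is no longer a small correction. All results are analytic, and we use no simulations or detector data.

In Sec. II we state the detection bound. In Sec. III we apply it to both models and give the flux. We conclude in Sec. IV. The derivations are in Appendices A and B.

## II. Inference method

### A. Long-transient search method

A search configuration [2] divides an observing window into $N$ segments of length $T$. In each segment, the $\mathcal F$-statistic [13] is evaluated in frequency bins of width $1/(2T)$. An admissible path stays in its bin or moves up by one bin at each step, with equal probability. The detection statistic is therefore equivalent to

$$\mathcal D=\max_{\rm paths}\sum_{n=1}^N 2\mathcal F_n .$$

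We write its threshold as $4N+\Theta$.

We assume stationary Gaussian noise that is white across the signal's band. We also assume that the search covers the signal's frequencies and uses its sky position.

Let $f(t)$ be the GW frequency and $q(t)$ the strain amplitude relative to its value at saturation. We define the network response $R(t)$ so that the optimal squared signal-to-noise ratio (SNR) is $\int Rq^2dt$.

### B. Detection probability

Let $\mathcal I$ be any run of consecutive segments throughout which

$$0\le\dot f\le \frac1{2T^2}. \tag{1}$$

Let $K_n$ be the ratio of the maximum of $Rq$ to its mean in segment $n$, and define

$$\Lambda=\sum_{n\in\mathcal I}\Big(1-\frac{\pi^2K_n}{90}\Big)_+^2\,\frac{\big(\int_nRq\,dt\big)^2}{\int_nR\,dt}, \tag{2}$$

where $(\cdot)_+$ is the positive part. We prove in Appendix A that, whenever $\Lambda\ge\Theta$,

$$P_{\rm det}\ \ge\ 1-\exp\left[-\frac{(\Lambda-\Theta)^2}{16N+8\Lambda}\right]. \tag{3}$$

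Nothing is assumed about the frequency outside $\mathcal I$. The bound therefore also applies to an existing configuration that can follow only the later part of a signal.

The threshold may be measured in noise or bounded analytically. Let $\mathcal N$ be the total number of starting bins, summed over configurations and sky points. The total false alarm probability is at most $P_{\rm fa}$ if

$$\Theta=4\sqrt{N\xi}+2\xi,\qquad \xi=(N-1)\ln2+\ln(\mathcal N/P_{\rm fa}). \tag{4}$$

The $\chi^2$ law along a fixed path and the counting of paths are discussed in Ref. [14]. The additional step here is an explicit admissible path whose mismatch is bounded for every track obeying Eq. (1).

### C. Constraining the boson mass and couplings

We follow Ref. [1] in identifying the exclusion confidence with $P_{\rm det}$ averaged over the remnant's posterior. For each posterior sample, one maximizes Eq. (3) over the configurations searched, using zero if $\Lambda<\Theta$. The average is a lower bound on the confidence at the chosen mass and couplings, and requires no injections.

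For a single system, solving Eq. (3) shows that confidence $1-e^{-\ell}$ is reached once $\Lambda$ exceeds

$$\Lambda_*(N)=\Theta+4\ell+2\sqrt{\ell(4N+2\Theta)+4\ell^2}. \tag{5}$$

## III. Weakly coupled vector bosons

### A. Modified cloud evolution

We adopt the signal model of Ref. [1], in which only the fastest growing level is occupied and the instability saturates gravitationally. The amplitude $q$ is then also the cloud mass relative to its saturated value $xM$. With $\tau$ the GW emission timescale,

$$\tau\dot q=-\beta q-q^2-\gamma q^3,\qquad f=f_\infty-(1+\kappa)\,q\,\Delta . \tag{6}$$

Here $\beta$ and $\gamma$ are the electromagnetic and dark radiation luminosities at saturation, in units of the GW luminosity. The self-gravity frequency shift is $\Delta$, and the Higgs adds a fraction $\kappa$ to it.

A free signal is searched with $T_0=(2\Delta/\tau)^{-1/2}$ and $N_0=\tau/T_0$ segments. For constant $R$, its total optimal SNR is $S=(R\tau)^{1/2}$.

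Set $s=1+\beta+\gamma$. We need only two consequences of Eq. (6):

$$0\le-\frac{\dot q}{q}\le\frac s\tau,\qquad 0\le-\frac{df}{dq}\le(1+\kappa)\Delta . \tag{7}$$

Consider the configuration that starts at saturation and has

$$N=\max\left(20,\ \Big\lceil N_0\sqrt{(1+\kappa)/s}\,\Big\rceil\right),\qquad T=\frac{\tau}{sN}. \tag{8}$$

For constant $R$, we show in Appendix A that **every signal obeying Eq. (7) is detected with probability at least $1-e^{-\ell}$, provided that**

$$S^2\ \ge\ 3\,s\,\Lambda_*(N). \tag{9}$$

Since $\Lambda_*\simeq4.7N$ at large $N$, the sufficient SNR grows only as $[s(1+\kappa)]^{1/4}$ in that regime. The maximum coupling is thus set by the loudness of the source.

Starting late by $\delta\,\tau/s$ lowers our bound on $\Lambda$ by a factor $e^{-2\delta}$, while adding start times raises the threshold only through $\ln\mathcal N$. For a given grid of configurations, or a varying response, one uses Eq. (2) directly.

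### B. Kinetically mixed dark photon

The electromagnetic luminosity of Ref. [10] gives

$$\beta=\varepsilon^2F(\alpha)\,\tau/M,\qquad F(\alpha)=0.131\alpha-0.188\alpha^2 .$$

The critical mixing $\varepsilon_c$ of Ref. [1] corresponds to $\beta=10^{-3}$, and could be raised to $\beta=1/N_0$ for a known target. Let $\beta_{\max}$ be the largest value up to which Eq. (9) holds with $\kappa=\gamma=0$. A null result then excludes

$$\varepsilon\le\varepsilon_c\sqrt{10^3\beta_{\max}} . \tag{10}$$

For loud sources this includes $\beta>1$, where electromagnetic losses drive the decay.

There is also a limit that no search can exceed. By Eq. (6), the optimal squared SNR of the decaying signal is

$$S^2\int_0^1\frac{q\,dq}{\beta+q}\le\frac{S^2}{2\beta}.$$

Even for a known waveform, 90% detection at 1% false alarm probability requires an SNR of $2.33+1.28$. Within this model, any search is therefore restricted to

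$$\beta\le S^2/26 . \tag{11}$$

### C. Dark Higgs-Abelian sector

Let the dark Higgs have quartic coupling $\lambda$, expectation value $v$ and gauge coupling $g$. We use $A_c^2=\lambda v^2/g^2$ and $\rho=\lambda v^4=m_V^2A_c^2$. The frequency shifts and string threshold of Ref. [1] give

$$\kappa=\frac{\alpha^2m_V^2}{10\pi\rho},\qquad \rho_s=\frac{100}{\pi}\,m_V^2\,x\,\alpha^4(1-\alpha^2). \tag{12}$$

The shift is first order in $u=10\kappa x$, which measures the self-interaction energy relative to the binding energy. The previous critical coupling $\rho_r$ corresponds to $\kappa\simeq1/(N_0-1)$. With $\kappa_{\max}$ determined from Eq. (9), a null result instead excludes

$$\rho\ \ge\ \max\left(\rho_s,\ \frac{\alpha^2m_V^2}{10\pi\kappa_{\max}}\right). \tag{13}$$

At these couplings we must also know $\gamma$. References [1, 6] rely on the estimate $\dot E_{\rm rad}\approx3\times10^{-9}\alpha^6x^3/A_c^4$. In Appendix B we derive, for a saturated cloud,

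$$\dot E_{\rm rad}=\frac{279}{8960\sqrt2}\,\frac{\alpha^{16}x^3}{A_c^4}\left[1-\frac{380\sqrt2}{27\pi}\,\alpha+\dots\right]. \tag{14}$$

The prefactor is $0.0220$ and the correction is $-6.34\alpha$. The omitted terms are of relative order $\alpha^2$ (up to logarithms), $u$ and $x$.

The ten additional powers of $\alpha$ have two origins. Eight arise because the cloud is much larger than the emitted wavelength, as is known for scalar clouds [15]. Two more arise because the cloud is circularly polarized, which cancels the leading source. Circularly polarized vector solitons share this property [16].

With $\dot E_{\rm GW}\simeq16.6\,\alpha^{10}x^2$ [7], the leading term gives

$$\gamma\simeq0.013\,u^2\alpha^2/x . \tag{15}$$

At $\alpha=0.1$ and $x=0.03$ this is $0.004u^2$, whereas the earlier estimate gives $6u^2$. The earlier estimate would thus have dark radiation competing with GW emission near the string threshold for the lightest bosons probed. Equation (14) shows that it does not.

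The series is accurate only for $6.34\alpha\ll1$. At $\alpha=0.3$, its leading term is about 40 times the numerical limit quoted in Ref. [1]. The first correction is negative and exceeds unity there, so that simulation cannot test the coefficient. Its finding of a scaling steeper than $\alpha^6$ agrees qualitatively with Eq. (14).

### D. Synthetic system and next-generation projections

We use the median GW170814-like system of Ref. [1], with $M=53.2\,M_\odot$, $\alpha=0.184$ and $T_0=7.2$ min. We identify $\tau$ with its observing time of 9.72 hr and neglect redshift.

These values give $N_0=81$ and, from the drift formula of Ref. [1], $x=0.020$. The previous limits are then $\varepsilon_c=2.1\times10^{-5}$ and $\rho_r^{1/4}=41$ MeV. The string threshold is $\rho_s^{1/4}=12$ MeV.

Table I evaluates Eq. (9). For the Higgs we conservatively take the larger of the two flux estimates, which gives $\gamma=0.013$.

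**Table I.** Free-field SNR $S$ sufficient for exclusion at 90% confidence, with $\mathcal N/P_{\rm fa}=10^9$.

| Model | $s$ | $\kappa$ | $N$ | $T$ [min] | $\Lambda_*$ | $S$ | Coupling reached |
|---|---|---|---|---|---|---|---|
| Free field | 1 | 0 | 81 | 7.2 | 584 | 42 | – |
| Kinetic mixing | 2 | 0 | 58 | 5.0 | 460 | 53 | $32\,\varepsilon_c$ |
| Kinetic mixing | 4 | 0 | 41 | 3.6 | 366 | 67 | $55\,\varepsilon_c$ |
| Kinetic mixing | 11 | 0 | 25 | 2.1 | 274 | 96 | $100\,\varepsilon_c$ |
| Higgs | 1.013 | 1.54 | 129 | 4.5 | 836 | 51 | $\rho_s\simeq\rho_r/120$ |

All segment lengths lie within the range allowed by the existing pipeline. At $S=96$, Eq. (11) shows that no search could improve the reach in $\varepsilon$ by more than a further factor of six.

For two detectors with noise spectrum $S_h$, the sky-averaged response gives

$$S^2=\frac25\left[\frac{(1+\cos^2\iota)^2}{4}+\cos^2\iota\right]\frac{h_0^2\tau}{S_h}.$$

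At the true distance of GW170814, 606 Mpc, we have $h_0\simeq4.5\times10^{-25}$ and $\cos\iota=0.76$. A next-generation sensitivity of $S_h^{1/2}=4\times10^{-25}\,{\rm Hz}^{-1/2}$ then gives $S\simeq145$, above every entry in the table.

This margin matters because Eq. (6) omits some effects, which we only estimate:

- At $\beta=10$, the electromagnetic decay time is about 50 times the instability's e-folding time. Losses during growth should lower the peak amplitude by roughly $(1+\ln50)/50\approx10\%$.
- At $\rho_s$ we have $u=0.31$, so the frequency shift has nonlinear corrections. Equation (7) accommodates them, and doubling $\kappa$ raises the sufficient $S$ only to 56.
- Self-gravity does not populate a second level in time to matter [7]. For Higgs-induced mixing, a rate $u^2\alpha^7m_V$ would give about 16 e-folds over $\tau$, of the roughly 170 needed.

## IV. Conclusion

We have shown that merger remnant searches can constrain interactions that change the signal at order unity. Equation (3) bounds the exclusion confidence without injections, and Eq. (9) converts the loudness of a remnant into a range of excluded couplings. For a typical next-generation target, this extends the mapping of Ref. [1] by two orders of magnitude in both $\varepsilon$ and $\lambda v^4$. We have also replaced the $\alpha^6$ estimate of the dark radiation by the $\alpha^{16}$ law of Eq. (14), which applies to spin-down constraints with saturated clouds as well.

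Our bound is sufficient rather than sharp. The injections of Ref. [1] recover most signals from their synthetic target, for which we estimate $S\approx25$, compared with our closed-form value of 42. Marginal present-day events should therefore use a measured threshold in Eq. (3), or injections with the configurations of Eq. (8).

Much of the new coupling range is also disfavored by cosmic microwave background or spin measurements [1, 6]. Remnant searches can test it without assumptions about cosmology or BH ages.

## Appendix A: Details on the detection bound

### 1. An admissible path

Map each segment onto $z\in[-1,1]$, and let $\langle\cdot\rangle$ denote the uniform average. The least-squares linear fit to the signal phase $\varphi$ has frequency

$$\bar f_n=\tfrac34\int_{-1}^1(1-z^2)f\,dz .$$

By Eq. (1), $0\le\bar f_{n+1}-\bar f_n\le1/(2T)$ within $\mathcal I$. The index of the bin nearest to $\bar f_n$ therefore increases by zero or one at each step. Holding the bin fixed outside $\mathcal I$ gives an admissible path, which is independent of the noise.

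Let $\psi$ be the phase difference between the signal and this bin, with its mean removed. Expand it in Legendre polynomials as $\psi=\sum_{k\ge1}a_kP_k(z)$.

The frequency offset is at most $1/(4T)$, so $|a_1|\le\pi/4$. Equation (1) gives $|\partial_z^2\psi|\le\pi/4$. Orthogonality of the associated Legendre functions then implies

$$24\sum_{k\ge2}a_k^2\langle P_k^2\rangle\le\sum_{k\ge2}\frac{(k+2)!}{(k-2)!}a_k^2\langle P_k^2\rangle=\big\langle(1-z^2)^2(\partial_z^2\psi)^2\big\rangle\le\frac{8}{15}\,\frac{\pi^2}{16}.$$

Hence

$$\langle\psi^2\rangle\le\frac{\pi^2}{48}+\frac{\pi^2}{720}=\frac{\pi^2}{45}. \tag{A1}$$

### 2. Distribution of the statistic

The quantity $2\mathcal F_n$ is the squared norm of the whitened data projected onto a four-dimensional template space [13]. It is $\chi^2_4$ distributed, with noncentrality $\nu_n$ equal to the squared norm of the projected signal.

The template space contains the constant-amplitude wave with the true polarization at the bin frequency. Projecting on this wave alone gives

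$$\nu_n\ge\frac{\big|\int_nRq\,e^{i\psi}dt\big|^2}{\int_nR\,dt}.$$

Using $\cos\psi\ge1-\psi^2/2$ and Eq. (A1),

$${\rm Re}\int_nRq\,e^{i\psi}dt\ \ge\ \Big(1-\frac{\pi^2K_n}{90}\Big)\int_nRq\,dt .$$

Thus $\sum_n\nu_n\ge\Lambda$. The segments are independent, and $\mathcal D$ is at least the sum along our path. It follows that $\mathcal D$ stochastically dominates a $\chi^2_{4N}$ variable with noncentrality $\Lambda$.

For a $\chi^2_D$ variable $V$ with noncentrality $\Lambda$, Lemma 8.1 of Ref. [17] states that

$$\Pr\big[V\le D+\Lambda-2\sqrt{(D+2\Lambda)\ell}\,\big]\le e^{-\ell}.$$

Setting $D=4N$ and equating the bound on $V$ to $4N+\Theta$ proves Eq. (3).

In noise alone, each path sum is central $\chi^2_{4N}$. By Lemma 1 of Ref. [18], it exceeds $4N+4\sqrt{N\xi}+2\xi$ with probability at most $e^{-\xi}$. At most $2^{N-1}$ paths leave each starting bin, so a union bound proves Eq. (4).

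### 3. Sufficient SNR

Equation (7) gives $0\le\dot f\le s(1+\kappa)/(2T_0^2)$. Equation (8) gives $T^2\le T_0^2/[s(1+\kappa)]$. Equation (1) therefore holds on all segments.

Equation (7) also gives $q\ge e^{-st/\tau}$ and $K_n\le e^{1/N}$. Summing the geometric series in Eq. (2),

$$\Lambda\ge\frac{S^2}{s}\Big(1-\frac{\pi^2e^{1/N}}{90}\Big)^2(1-e^{-2})\,N\tanh\frac1{2N}.$$

The numerical factor increases with $N$ and equals $0.338$ at $N=20$. Thus $\Lambda>S^2/(3s)$, which proves Eq. (9).

## Appendix B: Details on the dark radiation flux

### 1. Source of the radiation

In this appendix we set $m_V=1$, so that $M=\alpha$. Eliminating the heavy Higgs gives [11]

$$\nabla_\mu F^{\mu\nu}-A^\nu=-A^2A^\nu/A_c^2 .$$

Write $A=a\mathcal Ae^{-i\omega t}+{\rm c.c.}$ At leading order the cloud has $\mathcal A=\mathbf e\,e^{-\alpha r}$, with $\mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$. Its mass fixes $a^2=\alpha^4x/(2\pi)$, up to relative $O(\alpha^2)$. The radiating current, at frequency $3\omega$, is

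$$\mathcal J^\nu=a^3(\mathcal A\cdot\mathcal A)\,\mathcal A^\nu/A_c^2 .$$

The emitted wavenumber is $k=\sqrt8$, so the emission is determined by the region $r\sim1$. Since $\mathbf e\cdot\mathbf e=0$, we need the relativistic corrections to $\mathcal A$ there. We first work on Schwarzschild, with $H=1-2\alpha/r$, and restore the spin in Sec. B 4.

An even-parity mode with spherical harmonic $Y$ and $L=j(j+1)$ has the form

$$\mathcal A=-ic\,Y\,dt+(w/H)\,Y\,dr+rB\,dY .$$

Direct substitution shows that it solves the free Proca equation if

$$c=r(\omega B+pw),\qquad (rB)'=\frac{w+prc}{H},\qquad (r^2w)'=LrB-\frac{\omega r^2c}{H}, \tag{B1}$$

where $p(\omega+Lp)=1$. This is the nonrotating limit of the separation in Ref. [19]. These equations imply $(rc)'=r(B/p+\omega w/H)$.

For the cloud, $j=1$ and $Y=\mathbf n\cdot\mathbf e$, so that $(\nabla Y)^2=-Y^2$ on the unit sphere. Up to $O(\alpha^4)$, we have $\omega=1-\alpha^2/2$ and $p=-1+\alpha^2/6$. With $y=c/B$ and $U=w/B=(y/r-\omega)/p$, Eq. (B1) becomes

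$$\frac{rB'}{B}=\frac{U+pry}{H}-1,\qquad ry'+y\,\frac{U+pry}{H}=r\Big(\frac1p+\frac{\omega U}{H}\Big).$$

Expanding $y=\sum_n\alpha^ny_n$ at fixed $r$ gives

$$ry_1'+2y_1=2,\qquad ry_2'+2y_2=1/r,\qquad ry_3'+2y_3=3 .$$

The homogeneous solutions $\propto r^{-2}$ are fixed by matching to $r\ll1$. There, Eq. (B1) reduces to $[r^2H(rB)']'=2rB$. Its regular solution is $rB=r-\alpha$, with $w=H$ and $y=\alpha/(1-\alpha/r)$. Therefore

$$y=\alpha+\frac{\alpha^2}{r}+\alpha^3\Big(\frac32+\frac1{r^2}\Big)+O(\alpha^4),$$

$$B=1-\alpha r-\frac\alpha r+O(\alpha^2),\qquad \frac wH=1-\alpha r+O(\alpha^2).$$

Substituting into $\mathcal A\cdot\mathcal A=Y^2B^2[(y^2+U^2)/H-1]$, the terms of order $\alpha^0$ and $\alpha^1$ cancel. What remains is

$$\mathcal A\cdot\mathcal A=\alpha^2Y^2\left[\Big(\frac13-\frac1{r^2}\Big)(1-2\alpha r)-\frac{2\alpha}{3r}+O(\alpha^2)\right]. \tag{B2}$$

### 2. Leading flux

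At leading order the current is purely spatial,

$$\boldsymbol{\mathcal J}=J_0\,\mathbf e\,(\mathbf n\cdot\mathbf e)^2\Big(\frac13-\frac1{r^2}\Big),\qquad J_0=\frac{\alpha^2a^3}{A_c^2}.$$

It already includes the BH's effect on the cloud, so the emitted wave can be propagated in flat space. The current is cut off smoothly at $r\sim1/\alpha$, which defines the oscillatory integrals below as Abel limits. The region $r\sim\alpha$ contributes only at relative order $\alpha^3$.

The function $(\mathbf n\cdot\mathbf e)^2$ is a pure quadrupole. The Fourier transform is therefore

$$\hat{\boldsymbol{\mathcal J}}=-\frac{4\pi J_0}{k}\,I_0\,\mathbf e\,(\hat{\mathbf k}\cdot\mathbf e)^2,\qquad I_0=\int_0^\infty Q(r)\,kr\,j_2(kr)\,dr,$$

where $Q=r/3-1/r$. The moments $m_n=\int_0^\infty z^{n+1}j_2(z)\,dz$ are

$$m_{-2}=\tfrac13,\quad m_{-1}=\tfrac\pi4,\quad m_0=2,\quad m_1=\tfrac{3\pi}2,\quad m_2=8. \tag{B3}$$

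Hence $I_0=m_1/24-m_{-1}=-3\pi/16$.

Summing over the three Proca polarizations, the power is

$$\dot E_{\rm rad}=\frac{3k}{8\pi^2}\int d\Omega\,\Big(|\hat{\boldsymbol{\mathcal J}}|^2+|\mathbf k\cdot\hat{\boldsymbol{\mathcal J}}|^2\Big).$$

Since $|\hat{\mathbf k}\cdot\mathbf e|^2=\tfrac12\sin^2\theta$, the angular integral gives $8\pi/15+64\pi/35=248\pi/105$. We obtain

$$\dot E_{\rm rad}=\frac{279\pi^3}{560k}J_0^2=\frac{279}{8960\sqrt2}\,\frac{\alpha^{16}x^3}{A_c^4}.$$

### 3. First correction

By reciprocity, the amplitude emitted into a mode is the overlap of $\mathcal J$ with the regular standing wave, normalized at infinity. Only the two even-parity modes with harmonic $Y^3$ contribute, for which $\omega=3$ and $L=12$.

Denote their radial functions by tildes, and set $X=r(\tilde w+4\tilde B)$ and $Z=r(\tilde w-3\tilde B)$. Integration by parts on the sphere gives $\int Y^2\nabla Y\cdot\nabla\bar Y^3=4\int|Y|^6$. With Eq. (B2), the overlap is proportional to

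$$I=\int_0^\infty\Big\{Q\big[X-\alpha(3rX+4\tilde B+r\tilde c)\big]-\tfrac23\alpha X\Big\}dr . \tag{B4}$$

In the terms proportional to $\alpha$, we may use $\tilde B=(X-Z)/(7r)$ and $r\tilde c=[12r\tilde B-(r^2\tilde w)']/(3r)$.

Define $\hat D=(H\partial_r)^2+\omega^2-H(1+L/r^2)$. Equation (B1) implies the coupled equations of Ref. [20],

$$\hat D(rB)=-\frac{2Hw}{r},\qquad \hat D(rw)=\frac{2H}{r}\Big(1-\frac{3\alpha}{r}\Big)(w-LB).$$

To first order in $\alpha$, they give

$$X''+\Big(8+\frac{34\alpha}{r}-\frac6{r^2}\Big)X=\alpha\Big(-\frac{2X'}{r^2}+\frac{138X-96Z}{7r^3}\Big),$$

and a similar equation for $Z$ with centrifugal term $20/r^2$.

Let $\Psi=F_2(-\eta,kr)$ be the regular Coulomb function with $\eta=17\alpha/k$, and let $Z_0=kr\,j_4(kr)$. Substitution verifies the two regular solutions:

- (i) $X=\Psi+\alpha\big(\Psi/r-\tfrac{31}{21}\Psi'\big)$, with $Z\propto\alpha(\Psi'-7\Psi/r)$.
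- (ii) $X=-\tfrac{4}{21}\alpha\big(Z_0'+7Z_0/r\big)$, with $Z=Z_0+O(\alpha)$.

At infinity, the $O(\alpha)$ terms are phase shifts or are in quadrature with the leading wave. They add only an imaginary antisymmetric part to the Hermitian matrix of flux norms. Because the overlaps are real, this does not affect the power at first order.

For solution (ii), the integrand of Eq. (B4) vanishes identically at $O(\alpha)$. The power is therefore proportional to $I^2$ for solution (i), where

$$I=\int_0^\infty\Big[Q\Psi-\alpha\Big(\tfrac43Q\Psi'+3rQ\Psi+\tfrac23\Psi\Big)\Big]dr .$$

The first term requires the moments of $\Psi$ to first order in $\eta$. The Laplace transform of the Coulomb function is a hypergeometric function ${}_2F_1(3+i\eta,3;6;\cdot)$. A quadratic transformation followed by Gauss's sum gives

$$m_{-1}(\eta)=\frac{\pi\,|\Gamma(3+i\eta)|}{8\,|\Gamma(2+i\eta/2)|^2}=\frac\pi4+O(\eta^2).$$

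Multiplying the Coulomb equation by $kr$ and integrating gives $m_1=6m_{-1}-2\eta m_0$. Hence $\int Q\Psi\,dr=-3\pi/16-\eta/6$.

For the remaining terms, Eq. (B3) gives

$$k\!\int\! Q\Psi'\,dr=-\tfrac{10}{3},\qquad k\!\int\! rQ\Psi\,dr=-\tfrac53,\qquad k\!\int\!\Psi\,dr=2 .$$

Altogether,

$$I=-\frac{3\pi}{16}+\frac\alpha k\Big(-\frac{17}{6}+\frac{40}9+5-\frac43\Big)=-\frac{3\pi}{16}+\frac{95\alpha}{18k}.$$

Thus $(I/I_0)^2=1-380\sqrt2\,\alpha/(27\pi)+O(\alpha^2)$, as stated in Eq. (14).

### 4. Black hole spin

At saturation the dimensionless spin is approximately $4\alpha$. The frame-dragging perturbation $h_{0i}$ is then $O(\alpha^3)$ at $r\sim1$, and could only affect the $\alpha^3$ term of Eq. (B2).

Acting on the constant vector $\mathbf e$ in harmonic gauge, it produces

$$\nabla^2\delta\mathcal A_i\propto(\partial_ih_{0j}-\partial_jh_{0i})\,e_j .$$

The right-hand side vanishes on contraction with $e_i$. Hence $\mathbf e\cdot\delta\boldsymbol{\mathcal A}$ is harmonic. It also scales as $1/r$ and has azimuthal number 2, so it is zero. Equation (B2) is therefore unchanged.

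Finally, at saturation $\omega$ equals the horizon frequency $\Omega_H$. The third harmonic, with azimuthal number 3, then satisfies $3\omega=3\Omega_H$ and carries no flux through the horizon. Equation (14) is thus the entire loss in this channel.

## References

[1] D. Jones, N. Siemonsen, L. Sun, W. E. East, A. L. Miller, K. Wette, and O. J. Piccinni, Phys. Rev. D **111**, 063028 (2025), arXiv:2412.00320.

[2] D. Jones, L. Sun, N. Siemonsen, W. E. East, S. M. Scott, and K. Wette, Phys. Rev. D **108**, 064001 (2023).

[3] A. Arvanitaki and S. Dubovsky, Phys. Rev. D **83**, 044026 (2011).

[4] M. Baryakhtar, R. Lasenby, and M. Teo, Phys. Rev. D **96**, 035019 (2017).

[5] P. S. Aswathi and L. Sun, arXiv:2610.11091.

[6] P. S. Aswathi, W. E. East, N. Siemonsen, L. Sun, and D. Jones, arXiv:2507.20979.

[7] M. Baryakhtar, E. Henry, and C. Mondino, arXiv:2612.27354.

[8] LIGO-Virgo-KAGRA Collaboration, arXiv:2509.07352.

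[9] LIGO-Virgo-KAGRA Collaboration, arXiv:2608.11620.

[10] N. Siemonsen, C. Mondino, D. Egaña-Ugrinovic, J. Huang, M. Baryakhtar, and W. E. East, Phys. Rev. D **107**, 075025 (2023).

[11] H. Fukuda and K. Nakayama, JHEP **01**, 128 (2020).

[12] W. E. East, Phys. Rev. Lett. **129**, 141103 (2022).

[13] P. Jaranowski, A. Królak, and B. F. Schutz, Phys. Rev. D **58**, 063001 (1998).

[14] S. Suvorova, L. Sun, A. Melatos, W. Moran, and R. J. Evans, Phys. Rev. D **93**, 123009 (2016).

[15] M. Baryakhtar, M. Galanis, R. Lasenby, and O. Simon, Phys. Rev. D **103**, 095019 (2021).

[16] H.-Y. Zhang, M. Jain, and M. A. Amin, Phys. Rev. D **105**, 096037 (2022).

[17] L. Birgé, in *State of the Art in Probability and Statistics*, IMS Lecture Notes Monogr. Ser. **36**, 113 (2001).

[18] B. Laurent and P. Massart, Ann. Stat. **28**, 1302 (2000).

[19] V. P. Frolov, P. Krtouš, D. Kubizňák, and J. E. Santos, Phys. Rev. Lett. **120**, 231103 (2018).

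[20] J. G. Rosa and S. R. Dolan, Phys. Rev. D **85**, 044043 (2012).
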